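# Upper tails of self-intersection local times of stable random walks at and below the scale of the mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castell, Laurent and Mélot found the logarithmic upper tail of the $p$-fold self-intersection local time of a symmetric $\alpha$-stable walk on $\mathbb Z^d$, in the subcritical case and for deviations much larger than the mean. We find the exact asymptotics at the scale of the mean, for every real subcritical $p>1$ and $d\ge\alpha$. When $d<2\alpha$, which is automatic for $p\ge2$, we also find them at all smaller scales, down to the typical fluctuations. The walk need not be symmetric, and no off-diagonal heat kernel bound is assumed.

## 1. Introduction

Let $X$ be a continuous-time random walk on $\mathbb Z^d$, started at $0$, with jump rate one and step law $\mu$. Our only assumption on the walk is the following.

**(A)** The support of $\mu$ generates the group $\mathbb Z^d$, and $t^{-1/\alpha}X_t$ converges in law to $U_1$. Here $U$ is a symmetric $\alpha$-stable process, $0<\alpha\le2$, with $Ee^{i\theta\cdot U_1}=e^{-\psi(\theta)}$ and $\psi(\theta)>0$ for $\theta\ne0$.

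For real $p>1$ put
$$l_t(x)=\int_0^t1_{\{X_s=x\}}ds,\qquad I_t=\sum_xl_t(x)^p,\qquad \bar I_t=I_t-EI_t,\qquad V_t=\operatorname{Var}I_t .$$
Write $\nu=d/\alpha$. Throughout, $p$ is *subcritical*, which means
$$\gamma:=p-(p-1)\nu>0,\qquad\text{equivalently}\qquad p(d-\alpha)<d.$$

### Previous results

Castell, Laurent and Mélot [CLM] found the asymptotics of $\log P(I_t\ge r_t)$ for $EI_t\ll r_t\ll t^p$. They assume that $\mu$ is symmetric, that $U$ is isotropic, and that the transition probabilities obey an off-diagonal bound. Their theorem extends [CL, CLR, BK, La].

At or below the scale of the mean, exact subcritical results were, to my knowledge, available only for $p=2$. They cover finite-variance walks in $d=2,3$ ([BCR2] and [Ch, Chapter 8, in particular Theorems 8.2.1 and 8.4.2]), and stable processes with $2d/3<\alpha\le d$ [BCR1]. For general $p$, Asselah [As] found the order of magnitude of the logarithmic tail at the scale of the mean, for simple random walk in $d\ge3$. Laurent [La, remark after the main theorem] records the problem of going below the mean as open apart from $p=2$, $d=2,3$.

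### The result

Let $q_s(x)=P(X_s=x)$, $G_T(x)=\int_0^\infty e^{-s/T}q_s(x)\,ds$ and $g_T=G_T(0)$. The mean $EI_t$ is of order $tg_t^{p-1}$. Let $\mathcal E(f)=(2\pi)^{-d}\int\psi|\hat f|^2$ be the Dirichlet form of $U$, and set
$$J_\Psi(v)=\inf\Big\{\mathcal E(f):\int f^2=1,\ \int\Psi(f^2)\ge v\Big\},\qquad \chi_k=\inf\Big\{\mathcal E(f):\int f^2=\int|f|^{2k}=1\Big\}.$$
Let $Y_u$ be the sum of a Poisson($u$) number of independent standard exponential variables. Define
$$\Phi(u)=EY_u^p-\Gamma(p+1)u,\qquad c_p=\tfrac12(p-1)\Gamma(p+1),\qquad \mathcal K_t(r)=\chi_2\,t\Big(\frac{r}{c_p\,g_t^{p-2}t^2}\Big)^{1/\nu}.$$

**Theorem 1.** *Assume (A) and let $p>1$ be subcritical. Let $r=r_t$ and $t\to\infty$.*

*(i) If $tg_t^{p-1}\ll r\ll t^p$, then*
$$-\log P(\bar I_t\ge r)\sim\chi_p\,t\,(r/t^p)^{1/(\nu(p-1))}.$$

*(ii) If $\nu\ge1$ and $r\sim y\,tg_t^{p-1}$ with $y>0$, then $0<J_\Phi(y)<\infty$ and*
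$$-\log P(\bar I_t\ge r)\sim J_\Phi(y)\,t\,(g_t/t)^{1/\nu}.$$

*(iii) If $1\le\nu<3/2$ and $g_t^{p-2}t^{2-\nu}\ll r\ll tg_t^{p-1}$, then*
$$-\log P(\bar I_t\ge r)\sim\mathcal K_t(r).$$

*(iv) If $\nu=3/2$ then $V_t\asymp t\log t$, and if $3/2<\nu<2$ then $V_t\asymp t$. In both cases, for $\sqrt{V_t}\ll r\ll t$,*
$$-\log P(\bar I_t\ge r)\sim\min_{0\le x\le r}\Big\{\frac{x^2}{2V_t}+\mathcal K_t(r-x)\Big\}.$$

Part (i) is the tail estimate of [CLM] under weaker hypotheses. Parts (ii)–(iv) are the main contribution. To my knowledge they are new for every $p\ne2$, even for simple random walk, and for all $p$ for walks with $\alpha<2$.

The formula of [CLM] does not persist at these scales when $p\neq2$. For example, take planar simple random walk and $p=3$. Then $\Phi(u)=u^3+6u^2$ and $P(\bar I_t\ge ytg_t^2)=t^{-J_\Phi(y)/\pi+o(1)}$. Below the mean, the constant $\chi_2$ replaces $\chi_p$.

The lower limits on $r$ in (iii) and (iv), and in (i) when $\nu<1$, are optimal. Just above them the stated exponent diverges arbitrarily slowly. By monotonicity, the probability therefore stays bounded away from zero at those limits. So for $d<2\alpha$ the theorem covers, along subsequences, every $0\le r_t=o(t^p)$ for which the probability tends to zero. We do not treat $r\ll t$ when $d\ge2\alpha$, a case that occurs only for $p<2$.

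**Borrowed ideas.** We use exponential killing and a spatial cutoff as in [CLM], and the Donsker–Varadhan folding onto a torus. Conditioning on a skeleton comes from van den Berg, Bolthausen and den Hollander [BBH]. The dyadic decomposition is that of Varadhan and Le Gall (see [Ch, As]). The covariance computation in Section 7 is modelled on that of Jain and Pruitt [JP] for the range. Variational problems like the one in (ii) appear for random interlacements in [Sz].

## 2. Preliminaries

We write $\|\cdot\|_m$ for the norm of $L^m(P)$ and $|\cdot|_k$ for that of $\ell^k(\mathbb Z^d)$. Let $(\mathcal F_s)$ be the filtration of $X$, let $l_{[s,u]}$ be the local time during $[s,u]$, and put $P_sw(z)=Ew(z+X_s)$ and $F_k(u)=u^k$. The walk $-X$ also satisfies (A). We often use the identity
$$\int_0^ua\big(X_s,l_{[s,u]}(X_s)\big)\,ds=\sum_x\int_0^{l_u(x)}a(x,v)\,dv.\tag{2.1}$$

By (A), $\operatorname{Re}(1-\hat\mu(\theta))\ge c|\theta|^\alpha$ on $[-\pi,\pi]^d$. Fourier inversion and dominated convergence give
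$$\sup_x\big|s^\nu q_s(x)-q^U(x/s^{1/\alpha})\big|\to0,\qquad |q_s|_\infty\le C(1+s)^{-\nu},\tag{2.2}$$
where $q^U$ is the continuous, positive density of $U_1$. Hence $g_T\asymp T^{1-\nu}$ if $\nu<1$, $g_T\sim q^U(0)\log T$ if $\nu=1$, and $g_T\to g_\infty<\infty$ if $\nu>1$. By Scheffé's lemma, for every $c>0$,
$$\lim_{\eta\to0}\limsup_{T\to\infty}\ \sup_{s\ge cT,\ |z|\le\eta T^{1/\alpha}}|q_s(\cdot+z)-q_s|_1=0.\tag{2.3}$$

Let $\tau$ be an independent exponential time of mean $T$. By the Markov property,
$$P(l_\tau(x)>a)=g_T^{-1}G_T(x)\,e^{-a/g_T}\qquad(a\ge0).\tag{2.4}$$
If $A\ge0$ is an increasing process independent of $\tau$, then $EA_\tau^m\ge e^{-t/T}EA_t^m$. Therefore
$$\|A_t\|_m\le e\|A_\tau\|_m\qquad\text{for }t\le mT.\tag{2.5}$$

**Lemma 2.** *Let $\nu\ge1$ and $c>0$. As $T\to\infty$, uniformly in $u\in[cT,T]$, we have $P(l_u(0)\ne l_\tau(0))\to0$. Moreover, the law of $(l_u(0)/g_T,X_u)$ is within $o(1)$ of $\mathrm{Exp}(1)\otimes q_u$ in total variation.*

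*Proof.* Fix $0<\delta<c$. The probability of visiting $0$ during $[\delta T,\tau)$ equals
$$g_T^{-1}\int_{\delta T}^\infty e^{-s/T}q_s(0)\,ds\le C_\delta T^{1-\nu}/g_T\to0.$$
The probability of a visit during $[\delta T,T]$ is at most $e$ times this. Since $P(\tau<\delta T)\le\delta$, the first claim follows.

For the second, replace $l_u(0)$ by $l_{\delta T}(0)$. Given $\mathcal F_{\delta T}$, the law of $X_u$ is $q_{u-\delta T}(\cdot-X_{\delta T})$. By (2.3) and (A), its expected $\ell^1$ distance from $q_{u-\delta T}$ tends to zero as $T\to\infty$ and then $\delta\to0$. The same then holds for its distance from its mean $q_u$. Conclude with (2.4). ∎

By (2.1), $EI_t=p\int_0^tEl_u(0)^{p-1}du$. So (2.4), (2.5) and Lemma 2 give
$$EI_t=O(tg_t^{p-1}),\qquad\text{and}\qquad EI_t\sim\Gamma(p+1)tg_t^{p-1}\ \text{ if }\nu\ge1.\tag{2.6}$$

The next inequality takes the place of the isomorphism theorem used in [CLM].

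**Lemma 3.** *For $k>0$, $w:\mathbb Z^d\to[0,\infty)$, $m\ge1$ and $t\le mT$,*
$$\Big\|\sum_xw(x)l_t(x)^k\Big\|_m\le C_k\big(m\,g_T^{k-1}\Sigma_1+1_{\{k>1\}}m^k\Sigma_k\big),\qquad \Sigma_k=\sup_z\sum_xw(x)G_T(x-z)^k.$$

*Proof.* We use the Garsia–Neveu lemma [DM, VI.99]. It says that if $A$ is continuous, adapted and increasing, $A_0=0$, and $E[A_\infty-A_\sigma\mid\mathcal F_\sigma]\le E[Z\mid\mathcal F_\sigma]$ for all stopping times $\sigma$, then $\|A_\infty\|_m\le m\|Z\|_m$.

We may assume that $w$ has finite support, so that all moments are finite. Take $A_s=\sum_xw(x)l_{s\wedge\tau}(x)^k$, in the filtration of the killed walk. We have $(a+c)^k-a^k\le C(c^k+1_{\{k>1\}}a^{k-1}c)$. By (2.4) and Hölder's inequality, the hypothesis of the lemma holds with
$$Z=C\big(g_T^{k-1}\Sigma_1+1_{\{k>1\}}\Sigma_k^{1/k}A_\infty^{1-1/k}\big).$$
Thus $\|A_\infty\|_m\le Cm\big(g_T^{k-1}\Sigma_1+1_{\{k>1\}}\Sigma_k^{1/k}\|A_\infty\|_m^{1-1/k}\big)$. Absorb the last term by Young's inequality and apply (2.5). ∎

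For subcritical $k>1$, Minkowski's inequality and (2.2) give $|G_T|_k^k\le CT^{k-(k-1)\nu}$. Taking $w=1$, we obtain
$$\big\||l_t|_k^k\big\|_m\le C\big(mTg_T^{k-1}+m^kT^{k-(k-1)\nu}\big)\qquad(t\le mT).\tag{2.7}$$

### Scales and smoothing

The speed of the deviations will be an integer $b=b_t$ with $1\ll b\ll t$. Given $b$, set
$$T=t/b,\qquad\beta=T^{1/\alpha},\qquad\rho=t/\beta^d=bT^{1-\nu},\qquad\mathcal L=\frac1t\int_0^t\delta_{X_s/\beta}\,ds.$$
For $\epsilon\in\{\frac12,\frac14,\dots\}$, cut $[0,t]$ into $N=b/\epsilon$ blocks of length $S=\epsilon T$. Let $\ell_j$ be the local time of block $j$, and put $L_j=\ell_1+\dots+\ell_j$.

Fix a smooth even probability density $\varphi$ supported in the unit ball, and put $\varphi_\eta=\eta^{-d}\varphi(\cdot/\eta)$. Let $\phi$ be the probability on $\mathbb Z^d$ proportional to $\varphi_\eta(\cdot/\beta)$, and write $\tilde w=\phi*w$. The functions $\beta^d\phi(\lfloor\beta\,\cdot\rfloor)$ converge to $\varphi_\eta$ boundedly and in $L^1$. So for fixed $\eta$ and locally Lipschitz $\Psi$ with $\Psi(0)=0$, uniformly over paths,
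$$\beta^{-d}\sum_x\Psi\big(\tilde l_t(x)/\rho\big)=\mathcal I_\eta(\Psi)+o(1),\qquad \mathcal I_\eta(\Psi):=\int\Psi(\varphi_\eta*\mathcal L)\,dx.\tag{2.8}$$

We write $Z\approx Z'$ if $\lim_{\eta\to0}\limsup_{t\to\infty}\|Z-Z'\|_b=0$. Since $P(|Z-Z'|>\delta)\le(\|Z-Z'\|_b/\delta)^b$, this is an exponentially good approximation at speed $b$.

Finally, suppose that $R_j\ge0$ are adapted and $E[e^{\theta R_j}\mid\text{past}]\le e$. Then $P(\theta\sum_{j\le N}R_j>N+x)\le e^{-x}$, so
$$\Big\|\sum_{j\le N}R_j\Big\|_m\le(N+m)/\theta.\tag{2.9}$$

## 3. Large deviations for smoothed functionals

In this section $\Psi$ is either $\Phi$ or $F_k$ with $k>1$ subcritical.

The quantity $EY_u^p$ is the Poisson($u$) average of $d_n=\Gamma(n+p)/\Gamma(n)$, with $d_0=0$. The differences $d_{n+1}-d_n=p\Gamma(n+p)/n!$ increase strictly. Hence $\Phi''>0$, $\Phi(u)\sim c_pu^2$ as $u\to0$, and $\Phi(u)\sim u^p$ as $u\to\infty$.

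The scaling $f\mapsto\sqrt c\,f(c^{1/d}\cdot)$ preserves $\int f^2$, multiplies $\mathcal E$ by $c^{1/\nu}$, and turns $\int\Psi(f^2)$ into $c^{-1}\int\Psi(cf^2)$. Therefore
$$J_{F_k}(v)=\chi_kv^{1/(\nu(k-1))},$$
and $\chi_k>0$ by the Sobolev embedding of $H^{\alpha/2}$ in $L^{2k}$. Since $\Phi\le C(F_{p\wedge2}+F_p)$, also $J_\Phi>0$ on $(0,\infty)$.

For $c>1$ we have $\lambda_c:=\inf_{u>0}\Psi(cu)/(c\Psi(u))>1$, and $J_\Psi(\lambda_cv)\le c^{1/\nu}J_\Psi(v)$. Scaling with $c\to0$ gives $J_\Psi(0+)=0$. So $J_\Psi$ is finite and continuous on $[0,\infty)$.

Relaxing the constraint to $\int f^2\le1$ does not change $J_\Psi$. Indeed, $\mathcal E(\sqrt{f^2+h^2})\le\mathcal E(f)+\mathcal E(h)$, and a very flat $h$ supplies the missing mass.

For part (iv) we also allow a Gaussian component. This is a sequence $B_0=0,B_1,\dots$, depending on $t$, with the following property.

**(B)** The pairs $\big((X_{(k+s)T}-X_{kT})_{s\le1}/\beta,\ B_{k+1}-B_k\big)$, $k\ge0$, are i.i.d. As $t\to\infty$, their law converges to that of $(U_s)_{s\le1}$ and an independent standard normal variable. Also $\limsup_tEe^{\theta B_1}<\infty$ for all real $\theta$.

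**Proposition 4.** *Let $a_1,a_2\ge0$, not both zero, and suppose $Q_t\approx a_1B_b/b+a_2\mathcal I_\eta(\Psi)$. Then for $y>0$,*
$$-\frac1b\log P(Q_t\ge y)\to\mathcal J(y):=\inf\{z^2/2+J_\Psi(v):z,v\ge0,\ a_1z+a_2v\ge y\}.$$

*Proof.* If $a_1=0$, take for $B$ an independent Gaussian walk. The function $\mathcal J$ is continuous. So it suffices to prove the two bounds for $a_1B_b/b+a_2\mathcal I_\eta(\Psi)$, letting $t\to\infty$ and then $\eta\to0$.

*Upper bound.* Let $\mathcal L^R$ be the projection of $\mathcal L$ on $\mathbb T_R=\mathbb R^d/R\mathbb Z^d$. Let $\mathcal E_R$ be the Dirichlet form of the projection of $U$. For continuous $W$ on $\mathbb T_R$, put
$$\Lambda(W)=\sup\Big\{\int_{\mathbb T_R} Wf^2-\mathcal E_R(f):\int_{\mathbb T_R}f^2=1\Big\}.$$
The projection of $U_1$ has a bounded density. The Feynman–Kac formula and the spectral theorem therefore give
$$\sup_xE\exp\int_0^nW(x+U_s)\,ds\le C_{R,W}\,e^{n\Lambda(W)}.$$
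Apply the Markov property at multiples of $nT$, use (B), and let $n\to\infty$. This yields
$$\limsup_t b^{-1}\log E\exp\big(b\langle W,\mathcal L^R\rangle+\theta B_b\big)\le\Lambda(W)+\theta^2/2.$$
The pair $(\mathcal L^R,B_b/b)$ is exponentially tight. By [DZ, Theorem 4.5.3], it satisfies the large deviation upper bound with the Legendre transform of the right side as rate. This transform is $\mathcal E_R(f)+z^2/2$ at $(f^2dx,z)$ with $f\ge0$, and is infinite at measures without a density.

Since $\Psi$ is superadditive, $\mathcal I_\eta(\Psi)\le\int_{\mathbb T_R}\Psi(\varphi_\eta*\mathcal L^R)$. The right side is continuous in $\mathcal L^R$. At $f^2dx$ it is at most $\int_{\mathbb T_R}\Psi(f^2)$, by Jensen's inequality. This proves the upper bound with the torus version of $\mathcal J(y)$.

To remove the torus, take a cutoff $0\le\zeta\le1$ supported in $[0,R]^d$, equal to $1$ on $[\sqrt R,R-\sqrt R]^d$, with Lipschitz constant $CR^{-1/2}$. Let $f$ be periodic with $\int_{\mathbb T_R}f^2=1$ and $\int_{\mathbb T_R}\Psi(f^2)\ge v$. Averaging over translations shows that, after translating $f$,
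$$\int\Psi(\zeta^2f^2)\ge(1-2/\sqrt R)^dv.$$
Moreover,
$$\mathcal E(\zeta f)^{1/2}\le\mathcal E_R(f)^{1/2}+CR^{-\alpha/4}.$$
For $\alpha=2$ this is the product rule. For $\alpha<2$, write $\mathcal E(f)=\frac12\iint(f(x+z)-f(x))^2\Pi(dz)\,dx$, with $\Pi$ the Lévy measure. Then use the product rule for differences and $\int(1\wedge|z|^2/R)\,\Pi(dz)=CR^{-\alpha/2}$. Since $\int\zeta^2f^2\le1$, letting $R\to\infty$ gives the upper bound.

*Lower bound.* Fix $z\ge0$, a function $f\ge0$ with $\int f^2=1$ and $\mathcal E(f)<\infty$, and $v<\int\Psi(f^2)$. For all small $\eta$ there is a ball $O'$ with $\int_{O'}\Psi(\varphi_\eta*f^2)>v$. By convexity,
$$\mathcal I_\eta(\Psi)\ge v+\langle W,\mathcal L\rangle-\langle W,f^2\rangle,\qquad W=\varphi_\eta*\big(1_{O'}\Psi'(\varphi_\eta*f^2)\big).$$
The function $W$ is bounded and Lipschitz.

We use the Donsker–Varadhan lower bound ([DV]; see also [DS, §5.3]). It says that the normalized occupation measure of $U$ on $[0,K]$ lies in a given weak neighbourhood of $f^2dx$ with probability at least $e^{-K(\mathcal E(f)+o(1))}$.

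Given a small $\delta>0$, choose an open ball $O$ with $\int_Of^2>1-\delta$. Let $\mathcal A$ be the event that this occupation measure gives $O$ mass above $1-\delta$ and gives $W$ integral above $\langle W,f^2\rangle-\delta$. On $\mathcal A$, the process spends at least half of $[K-2\delta K,K]$ in $O$. So some deterministic $K'$ in this interval satisfies $P(\mathcal A,\,U_{K'}\in O)\ge P(\mathcal A)/2$.

Put $n=\lceil K'\rceil+1$. Since $q^U$ is positive and continuous, for large $K$ and all $|x|\le\delta$,
$$P\Big(\frac1n\int_0^nW(x+U_s)\,ds>\langle W,f^2\rangle-C\delta,\ |x+U_n|<\delta\Big)\ge e^{-n(\mathcal E(f)+C\delta)},$$
with $C$ independent of $\delta$. By (B) and the portmanteau theorem, the same bound holds for the rescaled walk when $t$ is large, uniformly in $|x|\le\delta$. We may add the requirement $B_n>nz$ at the cost of a factor $e^{-n(z^2/2+\delta)}$.

Iterate this $\lfloor b/n\rfloor$ times. With probability at least $1/2$, the remaining time changes $\langle W,\mathcal L\rangle$ and $B_b/b$ by $O(1/b)$. Hence
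$$\liminf_t b^{-1}\log P\big(\mathcal I_\eta(\Psi)>v-C\delta,\ B_b/b>z-\delta\big)\ge-\mathcal E(f)-z^2/2-C\delta.$$
Let $\delta\to0$ and optimize over $z,f,v$. ∎

## 4. At and above the mean

**Proposition 5.** *If $g_T/\rho\to0$, then $I_t/(t\rho^{p-1})\approx\mathcal I_\eta(F_p)$. If $\nu\ge1$ and $g_T/\rho\to1$, then $I_t/(t\rho^{p-1})\approx\Gamma(p+1)+\mathcal I_\eta(\Phi)$.*

*Proof.* Put $\Theta F=F$ in the first case and $\Theta F(u)=EF(Y_u)$ in the second. For $F(0)=0$, let
$$\Delta(F)=\beta^{-d}\sum_x\big[F(l_t(x)/\rho)-\Theta F(\tilde l_t(x)/\rho)\big].$$
By (2.8), we must show that $\Delta(F_p)\approx0$.

*Step 1: exponentials.* Let $F(u)=1-e^{-\theta u}$ with $\theta>0$. Then $\Theta F(u)=1-e^{-\theta'u}$, where $\theta'=\theta$ in the first case and $\theta'=\theta/(1+\theta)$ in the second.

Given $\mathcal S=\sigma(X_{jS}:j\le N)$, the blocks are independent. Changing one block changes $\Delta(F)$ by at most $4\theta/N$. The bounded differences inequality gives, uniformly in $\eta$,
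$$\big\|\Delta(F)-E[\Delta(F)\mid\mathcal S]\big\|_b\le C\theta\sqrt{b/N}=C\theta\sqrt\epsilon.\tag{4.1}$$
The conditional expectations of $e^{-\theta l_t(x)/\rho}$ and $e^{-\theta'\tilde l_t(x)/\rho}$ are products over the blocks, with factors in $[0,1]$. Hence
$$\big|E[\Delta(F)\mid\mathcal S]\big|\le\frac1N\sum_jR_j,\qquad R_j=\frac\rho S\sum_x\Big|E\big[e^{-\theta'\tilde\ell_j(x)/\rho}-e^{-\theta\ell_j(x)/\rho}\,\big|\,\mathcal S\big]\Big|.$$
Each $R_j$ is a function of $X_{jS}-X_{(j-1)S}$. So the $R_j$ are i.i.d., and they are bounded by $2\theta$.

We claim that $ER_1\to0$ as $t\to\infty$ and then $\eta\to0$. Let $a(x,X_S)$ be the sign of the $x$-th term of $R_1$, and let $Z$ be independent with law $\phi$. By (2.1) and the bound $|\tilde\ell_1|_\infty/\rho\le C_\eta/N$,
$$ER_1=\frac1S\int_0^SE\Big[\theta\,a(X_s,X_S)\,e^{-\theta l_{[s,S]}(X_s)/\rho}-\theta'a(X_s+Z,X_S)\Big]ds+o(1).$$
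The integrand is bounded, so it suffices to treat $s/S$ in a compact subset of $(0,1)$. There the first term is $\theta'Ea(X_s,X_S)+o(1)$. In the first case this holds because $El_S(0)\le eg_T=o(\rho)$. In the second it follows from Lemma 2, applied to the walk after time $s$. By (2.3), the laws of $(X_s+Z,X_S)$ and $(X_s,X_S)$ become close in total variation. This proves the claim.

Every exponential moment of $R_1$ thus tends to $1$, and (2.9) gives $N^{-1}\sum_jR_j\approx0$. Since $\Delta(F)$ does not depend on $\epsilon$, (4.1) now gives $\Delta(F)\approx0$.

*Step 2: approximation.* We always have $|\Delta(F)|\le2\sup|F'|$. By the Stone–Weierstrass theorem, Step 1 extends to every $F$ whose derivative is continuous and compactly supported in $[0,\infty)$.

Choose such an $F$ with $0\le F\le F_p$ and $F=F_p$ on $[0,M]$, and choose a subcritical $k>p$. Then $0\le F_p-F\le M^{p-k}F_k$. Also $\Theta F_k(u)\le C(u+u^k)$ and $|\tilde l_t|_k\le|l_t|_k$. By (2.7) with $m=b$,
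$$\|\Delta(F_p-F)\|_b\le CM^{p-k}\Big(1+\frac{\||l_t|_k^k\|_b}{t\rho^{k-1}}\Big)\le CM^{p-k}.$$
Let $M\to\infty$. ∎

**Proof of Theorem 1(i) and (ii).** For (i), take $b=\lfloor t(r/t^p)^{1/(\nu(p-1))}\rfloor$. Then $t\rho^{p-1}\sim r$, $g_T/\rho\to0$ and $EI_t=o(r)$. For (ii), take $b=\lfloor t(g_t/t)^{1/\nu}\rfloor$. Then $\rho\sim g_t\sim g_T$, and by (2.6) the centering cancels the constant $\Gamma(p+1)$. In both cases $1\ll b\ll t$. Apply Propositions 5 and 4, with $a_1=0$. ∎

## 5. Mutual intersections

From now on $1\le\nu<2$. By subcriticality we can fix $\kappa$ with
$$\nu-1<\kappa<1-(p-2)_+(\nu-1).$$
For $w\ge0$ and any $v>0$, define
$$[w]_v=\sup_{0<u\le v}(u/v)^\kappa\,|P_uw|_\infty .$$
Note that $|P_uw|_\infty$ is nonincreasing in $u$. The interaction of two consecutive pieces of length $u$ is
$$D_u=|l_{2u}|_p^p-|l_u|_p^p-|l_{[u,2u]}|_p^p\ \ge0.$$

**Lemma 6.** *Let $m\ge1$ and $u\le mv$.*

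*(a) If $l$ is the local time of $X$ or of $-X$, then $\|[l_u]_v\|_m\le Cmv^{1-\nu}$.*

*(b) $\|D_u\|_m\le C\big(m^2g_v^{p-2}v^{2-\nu}+1_{\{p>2\}}m^pv^\gamma\big)$.*

*Proof.* (a) Let $\tau$ have mean $v$, and fix $\kappa'\in(\nu-1,\kappa)$. For $s\le v$, the variable $P_sl_\tau(z)$ is an additive functional of the killed walk. From any starting point, its mean is at most
$$C\int_0^\infty e^{-s'/v}(s\vee s')^{-\nu}ds'\le Cv^{1-\nu}(v/s)^{\kappa'}=:a_s.$$
Kac's moment formula, summed over $z$, gives $E|P_sl_\tau|_k^k\le k!\,a_s^{k-1}v$ for integers $k\geq1$. By Jensen's inequality, $|P_{2s}w|_\infty^k\le Cs^{-\nu}|P_sw|_k^k$. Hence
$$\big\||P_{2s}l_\tau|_\infty\big\|_k\le Ck\,v^{1-\nu}(v/s)^{\kappa'+1/k}.$$
Choose $k$ with $m\le k\le Cm$ and $1/k\le(\kappa-\kappa')/2$. Multiply by $(s/v)^\kappa$, sum over $s=v2^{-j}$, and use (2.5).

(b) After translation by $-X_u$, the two pieces have the local times $l_u,l'_u$ of independent copies of $X$ and $-X$. Moreover,
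$$D_u\le C\sum_x\big(l_u(x)^{p-1}l'_u(x)+l'_u(x)^{p-1}l_u(x)\big).$$
Let $k=1$, or $k=p-1$ if $p>2$. Minkowski's inequality in $\ell^k(w)$ gives
$$\sum_xw(x)G_v(x-z)^k\le\Big(\int_0^\infty e^{-s/v}\big(|q_s|_\infty^{k-1}|P_sw|_\infty\big)^{1/k}ds\Big)^k\le Cv^{k-(k-1)\nu}[w]_v.$$
The last step uses $(k-1)\nu+\kappa<k$. Now condition on $l'$, apply Lemma 3 with exponent $p-1$ and weight $l'_u$, and then use (a). The other sum is treated in the same way, with $X$ and $-X$ exchanged. ∎

Latała's inequality [Lt, Corollary 2], together with symmetrization, states that for i.i.d. variables and $m\ge2$,
$$\Big\|\sum_{i\le n}(\xi_i-E\xi_i)\Big\|_m\le C\sup_{2\le s\le m}\frac ms\Big(\frac nm\Big)^{1/s}\|\xi_1\|_s.\tag{5.1}$$
For $a\ge1$, $x>0$ and $2\le s\le m$, we have $s^{a-1}x^{1/s}\le C_a(\sqrt x+m^{a-1})$. To see this, consider separately $s\le4$, $s\ge\log x$, and $4<s<\log x$. Also $u^\gamma\le Cg_u^{p-2}u^{2-\nu}$ when $p>2$ and $u\ge1$. Lemma 6(b) with $v=u\ge1$ therefore gives, for independent copies of $D_u$,
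$$\Big\|\sum_{i\le n}(D_u^{(i)}-ED_u)\Big\|_m\le C\big[(\sqrt{mn}+m^2)\,g_u^{p-2}u^{2-\nu}+1_{\{p>2\}}m^pu^\gamma\big].\tag{5.2}$$

Call $u$ *dyadic* if $u=t2^{-k}$. All sums over $u$ below run over dyadic values. Put
$$I^{(u)}=\sum_{i\le t/u}|l_{[(i-1)u,iu]}|_p^p,\qquad \bar I^{(u)}=I^{(u)}-EI^{(u)},\qquad Z_u=\bar I^{(2u)}-\bar I^{(u)}.$$
Then $I^{(t)}=I_t$, and $Z_u$ is a centered sum of $t/(2u)$ independent copies of $D_u$.

## 6. Below the mean

In this section $b$ is a power of two, $b\to\infty$, and
$$\rho/g_t\to0.\tag{6.1}$$
Write $g=g_T$. Condition (6.1) implies that $T/b\to\infty$ and that $g_v\sim g$ uniformly for $v\in[T/b,t]$. (For $\nu=1$ it says that $b=o(\log t)$.) The scale of the deviations will be
$$\omega=g^{p-2}t\rho=g^{p-2}b^2T^{2-\nu}.$$
Note that $b^pT^\gamma=\omega(\rho/g)^{p-2}$, which is at most $\omega$ for large $t$ if $p>2$.

For some $c>0$,
$$\|Z_u\|_b\le C\sqrt{bt}\,g_u^{p-2}u^{3/2-\nu}+C\omega(u/T)^c\qquad(1\le u\le T),\tag{6.2}$$
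$$\|Z_u\|_b\le C\omega(u/t)^c\qquad(T\le u<t).\tag{6.3}$$
The first bound follows from (5.2) and the slow variation of $g_u$.

For the second, use (5.1) with $n\le m=b$, and Lemma 6(b) with $v=u/s$. The lemma gives
$$\|D_u\|_s\le C\big(g^{p-2}s^\nu u^{2-\nu}+1_{\{p>2\}}s^{(p-1)\nu}u^\gamma\big).$$
Both powers of $s$ are at least one, so the resulting bound in (5.1) is largest at $s=b$. This gives (6.3).

Lemma 6(b) also gives, for fixed $\epsilon$,
$$E(I_t-I^{(S)})=\sum_{S\le u<t}\frac t{2u}ED_u\le C_\epsilon\,\omega\,\frac{\log b}b=o(\omega).\tag{6.4}$$

For $F(0)=0$, define the interaction between the blocks by
$$\mathcal W(F)=\frac{g^2}{t\rho}\sum_x\Big[F(l_t(x)/g)-\sum_jF(\ell_j(x)/g)\Big].$$
This is linear in $F$ and nonnegative for convex $F$. Also $\omega\mathcal W(F_p)=I_t-I^{(S)}$. Estimates (6.2)–(6.4) hold with any subcritical exponent in place of $p$. Hence
$$\|\mathcal W(F_k)\|_b\le C_{k,\epsilon}\qquad\text{for every subcritical }k>1.\tag{6.5}$$

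The next lemma averages out the microscopic structure of the local times.

**Lemma 7.** *Fix $\epsilon$. Let $a_j(x,v)$ be $\mathcal F_{(j-1)S}$-measurable, with $|a_j(x,v)|\le C(L_{j-1}+\tilde L_{j-1})(x)$. Put $\bar a_j(x)=\int_0^\infty a_j(x,v)e^{-v}dv$. Then*
$$\frac1{t\rho}\sum_j\Big[\sum_xg\int_0^{\ell_j(x)/g}a_j(x,v)\,dv-\langle\bar a_j,\tilde\ell_j\rangle\Big]\approx0.$$

*Proof.* First take a deterministic $a$ with $|a(x,v)|\le w(x)$ and $[w]_T\le1$. Put
$$R=\frac1T\Big|\int_0^S\big[a\big(X_s,l_{[s,S]}(X_s)/g\big)-\phi*\bar a(X_s)\big]ds\Big|.$$
We claim that for every $\theta>0$,
$$\lim_{\eta\to0}\limsup_{t\to\infty}\ \sup_aEe^{\theta R}=1.\tag{6.6}$$

The integrand is bounded by $w'(X_s)$, where $w'=w+\tilde w$. For $\delta\le1$,
$$\int_0^{\delta T}|P_sw'|_\infty\,ds\le C\delta^{1-\kappa}T.\tag{6.7}$$
Apply Khasminskii's lemma on intervals of length $\delta T$, with $\delta$ small in terms of $\theta$. This shows that every exponential moment of $R$ is bounded uniformly in $t,\eta,a$. So it suffices to prove that $ER\to0$ uniformly in $a$.

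Let $K=\delta T$ with $\delta<\epsilon/2$. Put $a^K(x)=Ea(x,l_K(0)/g)$ and
$$y_s=a\big(X_s,l_{[s,s+K]}(X_s)/g\big)-\phi*a^K(X_s).$$
By Lemma 2, $|a^K-\bar a|\le o(1)w$. Also $P(l_{S-s}(0)\ne l_K(0))=o(1)$ uniformly for $s\le S-K$. By (6.7), replacing the integrand of $R$ by $y_s$ therefore changes $ER$ by at most $o(1)+C\delta^{1-\kappa}$.

Now expand $E(\int_0^Sy_s\,ds)^2$. Pairs of times at distance at most $2K$ contribute at most $C\delta^{1-\kappa}T^2$, by (6.7). The variable $y_s$ is $\mathcal F_{s+K}$-measurable, and for $u>s+2K$,
$$\big|E[y_u\mid\mathcal F_{s+K}]\big|\le|P_{u-s-K}(a^K-\phi*a^K)|_\infty\le|q_K-\phi*q_K|_1\,|P_{u-s-2K}w|_\infty .$$
So the remaining pairs contribute at most $CT^2|q_K-\phi*q_K|_1$. Let $t\to\infty$, $\eta\to0$ and $\delta\to0$, in that order, and use (2.3). This proves (6.6).

Return to the sum in the lemma. Divide $a_j$ by the seminorm of its dominating weight, which is at most $C[l_t]_T$. By (2.1), the sum is then bounded in absolute value by $CT[l_t]_T\sum_jR_j$, where each $R_j$ satisfies (6.6) conditionally on the past. By (2.9), $b^{-1}\|\sum_jR_j\|_{2b}\to0$ as $t\to\infty$ and then $\eta\to0$. By Lemma 6(a), $\|[l_t]_T\|_{2b}\le C\rho$. The Cauchy–Schwarz inequality finishes the proof. ∎

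**Proposition 8.** *For fixed $\epsilon$, $\mathcal W(F_p)\approx c_p\,\mathcal I_\eta(F_2)$.*

*Proof.* *Truncation.* Choose subcritical exponents with $1<p_-<p\wedge2$ and $p_+>p$. Define $F$ by $F(0)=F'(0)=0$ and $F''=F_p''1_{[1/M,M]}$. Then
$$0\le(F_p-F)''\le CM^{-c}(F''_{p_-}+F''_{p_+}).$$
By (6.5), $\|\mathcal W(F_p-F)\|_b\le C_\epsilon M^{-c}$. Also, as $M\to\infty$,
$$c_F:=\int_0^\infty F''(z)\,ze^{-z}dz\to p(p-1)\Gamma(p)=2c_p.$$
So it suffices to show that $\mathcal W(F)\approx\frac12c_F\mathcal I_\eta(F_2)$ for fixed $M$.

*Averaging the later block.* Apply Lemma 7 with $a_j(x,v)=g[F'(L_{j-1}(x)/g+v)-F'(v)]$. The first sum in the lemma telescopes to $t\rho\,\mathcal W(F)$. We obtain
$$\mathcal W(F)\approx\frac1{t\rho}\sum_j\big\langle gH(L_{j-1}/g),\tilde\ell_j\big\rangle,\qquad H(z)=\int_0^\infty[F'(z+v)-F'(v)]e^{-v}dv.$$

*Removing triple interactions.* We have $H(0)=0$, and $H'$ is bounded. The function $H''=H'-F''$ is bounded and vanishes beyond $M$. So $CF_{p_-}\pm H$ are convex for large $C$. It follows that, for every $j$,
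$$\Big|gH(L_{j-1}/g)-\sum_{i<j}gH(\ell_i/g)\Big|_1\le C\,\frac{t\rho}g\,\mathcal W(F_{p_-}).$$
Also $\sum_j|\tilde\ell_j|_\infty\le C_\eta\rho$. Replacing $H(L_{j-1}/g)$ by $\sum_{i<j}H(\ell_i/g)$ thus costs at most $C_\eta(\rho/g)\mathcal W(F_{p_-})$. This is negligible by (6.1) and (6.5). Hence
$$\mathcal W(F)\approx\frac1{t\rho}\sum_i\Big\langle gH(\ell_i/g),\sum_{j>i}\tilde\ell_j\Big\rangle.$$

*Averaging the earlier block.* The reversed walk $X_{(t-s)-}-X_t$ is a copy of $-X$. Its blocks are those of $X$, translated and in reverse order. Apply Lemma 7 to it, with the test functions $H'(v)\sum_{j>i}\tilde\ell_j$, translated in the same way. Since $\int_0^\infty H'(v)e^{-v}dv=c_F$,
$$\mathcal W(F)\approx\frac{c_F}{t\rho}\sum_{i<j}\langle\tilde\ell_i,\tilde\ell_j\rangle=\frac{c_F}{2t\rho}\Big(|\tilde l_t|_2^2-\sum_i|\tilde\ell_i|_2^2\Big).$$
The last sum is at most $C_\eta t\rho/N$. Conclude with (2.8). ∎

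For dyadic $u_0$ with $1\le u_0=o(T)$, write
$$\bar I_t=\bar I^{(u_0)}+\sum_{u_0\le u<S}Z_u+\omega\mathcal W(F_p)-E(I_t-I^{(S)}).$$
The second terms in (6.2) add up to at most $C\epsilon^c\omega$ over $u<S$. Use (6.4) and Proposition 8, and then let $\epsilon\to0$. This gives
$$\big\|\bar I_t-\bar I^{(u_0)}-c_p\,\omega\,\mathcal I_\eta(F_2)\big\|_b\le o(\omega)+C\sqrt{bt}\sum_{u_0\le u\le T}g_u^{p-2}u^{3/2-\nu},\tag{6.8}$$
where $o(\omega)$ refers to $t\to\infty$ followed by $\eta\to0$.

We record three further facts.

- If $u_0\in[1,2)$, Hoeffding's inequality gives $\|\bar I^{(u_0)}\|_b\le C\sqrt{bt}$.
- If $b\le\mathcal K_t(r)$ and $r\ll tg_t^{p-1}$, then (6.1) holds, because $\rho=t(b/t)^\nu\le Cr/(tg_t^{p-2})$.
- Uniformly in $v>0$,
$$\mathcal K_t(c_p\omega v)\sim b\,\chi_2v^{1/\nu}=b\,J_{F_2}(v).\tag{6.9}$$

**Proof of Theorem 1(iii).** Let $b$ be the largest power of two not exceeding $\mathcal K_t(r)$. Then $b\to\infty$ and $\omega\asymp r$. Take $u_0\in[1,2)$. Since $\nu<3/2$, both $\|\bar I^{(u_0)}\|_b$ and the last term of (6.8) are
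$$O\big(\sqrt{bt}\,g^{p-2}T^{3/2-\nu}\big)=O(\omega/b).$$
Thus $\bar I_t/(c_p\omega)\approx\mathcal I_\eta(F_2)$. Apply Proposition 4 and (6.9) along subsequences on which $r/\omega$ converges. ∎

## 7. The Gaussian regime and the crossover

Now let $3/2\le\nu<2$, so that $p<3$. Put $h=F_p'$, $\xi_s=h(l_{[s,t]}(X_s))$ and $\bar h(z)=Eh(l_z(0))$. By (2.1), $I_t=\int_0^t\xi_s\,ds$.

**Lemma 9.** *$V_t\asymp t\log t$ if $\nu=3/2$, and $V_t\asymp t$ if $\nu>3/2$.*

*Proof.* *A covariance identity.* For $s<u$, write $\xi_u=\int_u^tdA_v$ with $A_v=h(l_{[u,v]}(X_u))$. The process $A$ is independent of $\mathcal F_u$ and increases only when $X_v=X_u$. Let
$$\xi_s^{u,v}=h\big(l_{[s,u]}(X_s)+l_{[v,t]}(X_s)\big).$$
On $\{X_v=X_u\}$, the Markov property gives
$$E[\xi_s^{u,v}\mid\mathcal F_v]=E\big[h(l_{[s,u+t-v]}(X_s))\mid\mathcal F_u\big].$$
The right side is independent of $A$ and has mean $\bar h(t-s-(v-u))$. Therefore
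$$\operatorname{Cov}(\xi_s,\xi_u)=E\int_u^t(\xi_s-\xi_s^{u,v})\,dA_v-\int_0^{t-u}\big[\bar h(t-s)-\bar h(t-s-w)\big]\,d\bar h(w).$$

*The negative term.* Its integral over $0<s<u<t$ equals
$$\int_0^td\bar h(w)\int_0^{t-w}z\,[\bar h(z+w)-\bar h(z)]\,dz\le\Big(\int_0^tw\,d\bar h(w)\Big)^2.$$
Since $\bar h$ increases, Lemma 6(b) gives
$$\int_0^tw\,d\bar h(w)\le\int_t^{2t}\bar h-\int_0^t\bar h=ED_t\le Ct^{2-\nu}.$$
Hence
$$V_t=2\int_0^t\sum_yEM_z(y)\,dz+O(t^{4-2\nu}),\tag{7.1}$$
where
$$M_z(y)=\iint_{0<u<v<z}\big[h(l_z(0))-h(l_z(0)-l_{[u,v]}(0))\big]\,h'(l_{[u,v]}(y))\,1_{\{X_u=X_v=y\}}\,du\,dv\ \ge0.$$
By homogeneity, $M_z(0)=c\,l_z(0)^{2p-1}$ with $c>0$. So $EM_z(0)\asymp1$ for $z\ge1$.

*Upper bound.* For $y\ne0$, let $\tau_1<\tau_2<\tau_3$ be the successive hitting times of $y,0,y$, and put $\lambda=l_z(0)+l_z(y)$. Then $M_z(y)\le p\lambda^{2p-1}1_{\{\tau_3<z\}}$. We claim that for $z\geq1$ and $k\ge0$,
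$$E[\lambda^k;\tau_3<z]\le C_k\,G_z(y)^2G_z(-y).\tag{7.2}$$
At the cost of a factor $e$, replace $z$ by an independent exponential time $\tau$ of mean $z$. The Markov property at the time when the local time at $0$ reaches $a$ gives
$$P(l_{\tau_1}(0)>a,\ \tau_1<\tau)\le e^{-a/g_\infty}G_z(y)/g_z.$$
The same bound holds for the next two stages, with $G_z(-y)$ in the second. After $\tau_3$, the local time in $\{0,y\}$ has bounded moments. Multiplying the four contributions gives (7.2).

Next, (2.2) gives $\sum_yq_{s_1}(y)q_{s_2}(y)q_{s_3}(y)\le C(1+s_2)^{-\nu}(1+s_3)^{-\nu}$. Use this for $s_1<s_2<s_3$ to obtain
$$\sum_yG_z(y)^2G_z(-y)\le|G_z|_3^3\le C\int_0^\infty e^{-s/z}(1+s)^{2-2\nu}ds.\tag{7.3}$$
This is $O(\log z)$ for $\nu=3/2$ and $O(1)$ for $\nu>3/2$. Together with (7.1), this proves everything except the lower bound at $\nu=3/2$.

*Lower bound at $\nu=3/2$.* Let $\mathcal H_y$ be the event that $\tau_3\le z-1$ and that the walk stays put for one unit of time after each of $\tau_1,\tau_2,\tau_3$. The probability of hitting $y$ by time $z/4$ is at least $g_\infty^{-1}\int_0^{z/4}q_s(y)\,ds$. By (2.2), this is at least $c|y|^{\alpha-d}$ for $C\le|y|\le cz^{1/\alpha}$. Since $3(\alpha-d)=-d$, we get $\sum_{y\ne0}P(\mathcal H_y)\ge c\log z$.

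By (7.2) and (7.3), $\sum_{y\ne0}P(\mathcal H_y,\lambda>K)\le(C/K)\log z$. Fix $K$ large. On $\mathcal H_y\cap\{\lambda\le K\}$ we have $M_z(y)\ge c_K>0$, as one sees by restricting to $u\in[\tau_1,\tau_1+\frac12]$ and $v\in[\tau_3,\tau_3+1]$. Thus $\sum_yEM_z(y)\ge c\log z$ for large $z$, and (7.1) concludes. ∎

**Proof of Theorem 1(iv).** Let $b$ be the largest power of two not exceeding $\min\{r^2/V_t,\mathcal K_t(r)\}$. Then $b\to\infty$ and (6.1) holds. Passing to a subsequence, we may assume
$$\sqrt{bV_t}/r\to a_1,\qquad c_p\omega/r\to a_2,$$
with $a_1,a_2$ finite and not both zero. We shall prove
$$\bar I_t/r\approx a_1B_b/b+a_2\,\mathcal I_\eta(F_2)\tag{7.4}$$
for a sequence $B$ satisfying (B). Proposition 4 with $y=1$ then gives the theorem, by (6.9) and the substitution $x=z\sqrt{bV_t}$.

Suppose first that $\nu=3/2$ and $b>\log^2t$. Take $u_0\in[1,2)$. Then $\|\bar I^{(u_0)}\|_b$, the last term of (6.8), and $\sqrt{bV_t}$ are all $O(\sqrt{bt}\log t)=o(\omega)$. So (7.4) holds with $a_1=0$.

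In the remaining cases, choose a dyadic $u_0$ with
$$u_0\asymp T^{1/(3p)}\ \text{ if }\nu>3/2,\qquad u_0\asymp T/\log^{30}t\ \text{ if }\nu=3/2\text{ and }b\le\log^2t.$$
The sum $\sum_{u_0\le u\le t}u^{3/2-\nu}$ is $o(1)$ in the first case and $O(\log\log t)$ in the second. By Lemma 9, the last term of (6.8) is therefore $o(\sqrt{bV_t})$. By (5.2) with $m=2$, also $\|\bar I_t-\bar I^{(u_0)}\|_2=o(\sqrt{V_t})$. Hence
$$\operatorname{Var}I^{(u_0)}\sim V_t.\tag{7.5}$$

*Truncation.* Write $I^{(u_0)}=\sum_i\zeta_i+EI^{(u_0)}$, where the $\zeta_i$ are independent copies of $\bar I_{u_0}$. If $\nu>3/2$, then $|\zeta_i|\le u_0^p=o(\sqrt T)$, and we put $\hat\zeta_i=\zeta_i$.

If $\nu=3/2$, summing (5.2) over the levels below $u_0$ gives $\|\zeta_i\|_m\le Cm^3\sqrt{u_0}\log t$. Taking $m=\log^4t$ yields
$$P\big(|\zeta_i|>\sqrt{u_0}\log^{14}t\big)\le e^{-\log^4t}.$$
Let $\hat\zeta_i$ be $\zeta_i$ truncated at this level and recentered. Again $|\hat\zeta_i|=o(\sqrt T)$. Since $b\le\log^2t$,
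$$\Big\|\sum_i(\zeta_i-\hat\zeta_i)\Big\|_b\le2t^{p+1}e^{-\log^2t}\to0.$$

In both cases set $B_s=\sqrt{b/V_t}\,\sum_{i\le sT/u_0}\hat\zeta_i$. The summands are centered, i.i.d. and uniformly $o(1)$, and $\operatorname{Var}B_1\to1$ by (7.5). So $B_s$ converges in law to $N(0,s)$, all exponential moments of $B_1$ are bounded, and $\|B_b/b\|_b=O(1)$. Now (6.8) gives (7.4).

*Asymptotic independence.* It remains to check the independence in (B). By tightness and independence of increments, it suffices to consider $(X_{sT}/\beta,B_s)$ for a fixed dyadic rational $s$. This vector is a row sum of an infinitesimal i.i.d. array, so every limit point is infinitely divisible. Its second marginal is Gaussian, so its Lévy measure is carried by $\mathbb R^d\times\{0\}$. Independence follows once the Gaussian cross-covariance vanishes.

For $\alpha<2$ this is automatic, because $U$ has no Gaussian part. For $\alpha=2$, (A) implies that $\mu$ has mean zero and finite variance. Then $X$ is a martingale, and
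$$E[X_zh(l_z(0))]=E\int_0^zX_v\,dh(l_v(0))=0.$$
Write $X_u=X_s+(X_u-X_s)$ in the identity
$$E[X_uI_u]=\int_0^uE\big[X_u\,h(l_{[s,u]}(X_s))\big]ds.$$
The first part vanishes by independence and the second by the previous display. So $E[X_uI_u]=0$, and hence $E[B_sX_{sT}/\beta]\to0$. These products are bounded in $L^{4/3}$, so the limiting covariance is zero. This proves (B) and completes the proof of Theorem 1. ∎
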